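# Bloch's formula and Milnor numbers over an imperfect residue field

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $S=\operatorname{Spec}A$ be a strictly henselian trait with fraction field $K$, uniformizer $\pi$, and residue field $k$ of characteristic $p>0$, *not assumed perfect*. Fix a prime $\ell\ne p$. Let $X$ be a regular $S$-scheme, flat, separated and of finite type, of pure relative dimension $n$. We suppose that its non-smooth locus $Z$ lies in the special fibre $X_s$ and is proper. Put
$$\beta(X)=(-1)^n\chi(X,\mathsf L\Lambda^{n+1}\Omega^1_{X/S}),$$
lengths being taken over $A$. When $Z=\{x\}$, the integer $(-1)^n\beta(X)$ is the Milnor number
$$\mu(X/S,x)=\operatorname{length}_A\underline{\operatorname{Ext}}^1(\Omega^1_{X/S},\mathcal O_X)_x .$$
Let $\Phi$ denote vanishing cycles, and put $\operatorname{Art}(X)=\operatorname{dimtot}R\Gamma(X_s,\Phi(\mathbf F_\ell))$. For perfect $k$, $\operatorname{dimtot}=\dim+\operatorname{Swan}$.

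**0.2. Theorem** (Beraldo–Pippi [BP1, BP2]). *If $A$ is complete and $k$ is algebraically closed, then $\operatorname{Art}(X)=\beta(X)$.*

This formula was conjectured:

- by Deligne for $Z=\{x\}$ [SGA 7, XVI], with a proof in equal characteristic;
- by Bloch for proper $X$ [Bl], with a proof for $n=1$; Kato and Saito then treated the normal crossings case [KS];
- in general by Orgogozo [Or1], who deduced Deligne's conjecture from Bloch's.

**0.3.** It is observed in [Or1] that no étale side of the formula was known for imperfect $k$. The non-logarithmic filtration of Abbes and Saito [AS] supplies a candidate. It decomposes a Galois module by slopes, $M=\bigoplus_{r\ge1}M^{(r)}$, with $M^{(1)}$ the tame part, and one puts
$$\operatorname{dimtot}M=\sum_r r\dim M^{(r)}.$$
We use this definition from now on. Our first result determines exactly when the Deligne–Milnor formula holds.

**0.4. Theorem.** *Let $k$ be arbitrary and $Z=\{x\}$. Then*
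$$\mu(X/S,x)-(-1)^n\operatorname{dimtot}\Phi(\mathbf F_\ell)_x$$
*is a non-negative multiple of $p-1$. It is zero if and only if $X$ is a hypersurface at $x$, that is, $\dim\Omega^1_{X/S}\otimes k(x)=n+1$.*

The hypersurface condition is automatic for perfect $k$. Equality cannot be restored in general by replacing $\operatorname{dimtot}$ with another additive invariant (5.4). For singularities of any dimension we have:

**0.5. Theorem.** *Let $k$ be arbitrary and $X$ projective over $S$. Then*
$$\operatorname{Art}(X)\equiv\beta(X)\pmod{p-1}.$$
*The modulus is optimal: over every $S$ with imperfect residue field there is such an $X$ with $\operatorname{Art}(X)-\beta(X)=p-1$.*

**0.6.** A sufficient condition for equality, allowing non-isolated singularities, is given in 1.3. It is the only place where 0.2 is used. We do not prove the congruence when $X$ is non-projective and $\dim Z>0$.

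The passage to a generic extension with perfect residue field is due to Borger [Bo] and T. Saito [Sa1]. For $n=0$, Borger showed that it preserves regularity exactly in the monogenic case. Our task is to control what happens when regularity is lost.

The congruence is analogous to Tate's theorem on genus change [Ta]. We prove it using linkage, suggested by [KV], and the double point degenerations of [LP]. The inequality rests on 4.2, which in equal characteristic is a form of the Deligne–Laumon theorem [La]. In mixed characteristic we use Huber's trace formula [Hu] on a cover of the Fargues–Fontaine curve.

## 1. Residual perfection

**1.1.** For an algebraically closed extension $k'$ of $\bar k$, put
$$T_S(k')=H_1(L_{k'/S})=T_S(\bar k)\otimes k'.$$
An extension of traits is *tangentially dominant* if it induces an injection on the symmetric algebras of the spaces $T_S(\bar k)$. We use the following facts [Sa1, §2].

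- An extension of ramification index $1$ with separable residue extension is tangentially dominant.
- Tangentially dominant extensions with perfect residue field exist.
- A tangentially dominant extension has ramification index $1$. It induces isomorphisms on the ramification groups $G^r$, $r>1$, of every finite Galois extension.

Fix a tangentially dominant $S'\to S$, complete and with algebraically closed residue field $k'$, and put $X'=X\times_SS'$. The map of inertia groups $I'\to I$ is surjective with pro-$p$ kernel, and it preserves $\operatorname{dimtot}$. Nearby cycles commute with extension of traits [SGA 4½, Th. finitude, 3.7]. Hence $X$ and $X'$ have the same $\operatorname{Art}$, $\beta$ and $\mu$. Finally, the linear form
$$\lambda:T_S(k')\to T_{S'}(k')\simeq k'$$
vanishes on no line defined over $\bar k$.

**1.2. Lemma.** *Let $z\in X_s(k')$. The space $N_z=H_1(L_{X/S}\otimes^L k')$, of dimension $\dim\Omega^1_{X/S}(z)-n$, embeds in $T_S(k')$. The scheme $X'$ is regular at $z$ if and only if $\lambda$ is injective on $N_z$.*

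*Proof.* The transitivity triangle gives an exact sequence
$$0\to H_2(L_{k'/X})\to N_z\to T_S(k').$$
By the André–Quillen criterion, the first term vanishes exactly when $X$ is regular at $z$. Apply this to $X/S$ and to $X'/S'$, which have the same $N_z$. ∎

**1.3. Corollary.** *If $N_z$ is a line defined over $\bar k$ for every $z\in Z(k')$, then $\operatorname{Art}(X)=\beta(X)$. In particular this holds for an isolated hypersurface singularity.*

Indeed, $X'$ is then regular and 0.2 applies.

**1.4. Lemma.** *Let $j$ be an open immersion of $S$-schemes of finite type. On constructible $\mathbf F_\ell$-complexes, $Rj_*$ commutes with the base change $S'\to S$.*

*Proof.* Direct images commute with extensions of a base field [SGA 4½, Th. finitude, 1.9]. This settles complexes supported on the special fibre. By dévissage, it remains to treat the inclusion of a generic fibre. In that case the restriction of $Rj_*$ to the special fibre is $R\Gamma(I,\Psi)$. This equals $R\Gamma(I',\Psi)$, since $I'\to I$ is surjective with pro-$p$ kernel. ∎

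## 2. Milnor number and Bloch class

Call an $S$-scheme *admissible* if it is projective, flat, a local complete intersection of pure relative dimension, and has smooth generic fibre. The invariants $\beta$, $\operatorname{Art}$ and $\delta=\beta-\operatorname{Art}$ make sense for such schemes.

An embedding of $X$ in a smooth scheme gives a resolution $[\mathcal N\to E]$ of $\Omega^1_{X/S}$ by bundles of ranks $c$ and $n+c$. Then $\mathsf L\Lambda^i\Omega^1_{X/S}$ is the complex
$$\lambda^i=[\Gamma^i\mathcal N\to\Gamma^{i-1}\mathcal N\otimes E\to\cdots\to\Lambda^iE],$$
ending in degree $0$.

**2.1. Lemma.** *For $i>n$, $\chi(X,\lambda^i)=(-1)^{i-1}\beta(X)$. If $Z$ is finite, $(-1)^n\beta(X)$ is the sum of the Milnor numbers.*

*Proof.* Let $q:Q\to X$ be the bundle of lines in $\mathcal N$, and $\mathrm{Kos}$ the Koszul complex of $\mathcal O(-1)\to q^*E$. It is acyclic off $q^{-1}Z$. Since $\dim Q=\operatorname{rk}E$, its localized Chern character is a zero-cycle. By Riemann–Roch [Fu, §§18, 20], $e=\chi(\mathrm{Kos}\otimes M)$ is independent of the line bundle $M$.

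Compute direct images term by term. Up to a line bundle, $Rq_*\mathrm{Kos}(n-i)$ is $\lambda^i[n+1-i]$. This proves the first assertion and gives $e=(-1)^n\beta(X)$. Likewise $Rq_*\mathrm{Kos}(1)$ is the Buchsbaum–Rim complex of $E^\vee\to\mathcal N^\vee$. When $Z$ is finite, that complex resolves the cokernel $\underline{\operatorname{Ext}}^1(\Omega^1_{X/S},\mathcal O_X)$ [Ei, A2.6]. ∎

Let $R$ be the henselization of $A[u]$ at $(\pi,u)$, and $B=\operatorname{Spec}R$. We write $(\Delta\cdot u)$ for the intersection number of a divisor $\Delta$ with $V(u)$.

**2.2. Lemma.** *Let $\mathcal X\to B$ be a flat projective local complete intersection morphism. Suppose $\operatorname{div}(u)=D_1+D_2$, with $D_1,D_2$ Cartier divisors. Suppose that $D_1$, $D_2$ and $D_{12}=D_1\cap D_2$ are admissible, of relative dimensions $n,n,n-1$. Then*
$$\beta(D_1)+\beta(D_2)-2\beta(D_{12})=\sum_{D\ne V(u)}(D\cdot u)\,\beta(\mathcal X\otimes\mathcal O_{B,D}),$$
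*the sum being over prime divisors of $B$.*

*Proof.* Write $\mathcal O(D_1)$ as a difference of very ample bundles. The equations of $D_1,D_2$ then embed $\mathcal X$ in $\mathcal P\times_{\mathbf A^1}B$. Here $\mathcal P$ is the total space of $\mathcal O(1,-1)\oplus\mathcal O(-1,1)$ over a product of projective spaces, and $u$ is the product of the two fibre coordinates.

For $i>n$, form the complex $\lambda^i_{\log}$ from
$$[\mathcal N\to\Omega^1_{\mathcal P/\mathbf A^1}(\log)|_{\mathcal X}].$$
Its direct image on $B$ is perfect, and acyclic at the generic point of $V(u)$. Let $\Delta$ be its determinant divisor [KM]. By 2.1, $(-1)^{i-1}(\Delta\cdot u)$ is the right side of the formula. By base change,
$$(\Delta\cdot u)=\chi(\lambda^i_{\log}|_{D_1})+\chi(\lambda^i_{\log}|_{D_2})-\chi(\lambda^i_{\log}|_{D_{12}}).$$
The residue sequences give
$$\chi(\lambda^i_{\log}|_{D_j})=\chi(D_j,\lambda^i)+\chi(D_{12},\lambda^{i-1}),$$
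$$\chi(\lambda^i_{\log}|_{D_{12}})=\chi(D_{12},\lambda^i)+\chi(D_{12},\lambda^{i-1}).$$
Apply 2.1 again. ∎

**2.3. Lemma.** *Let $Y$ be admissible, $E$ a bundle of rank $c$ on $Y$, and $X\subset Y$ an admissible subscheme, regularly embedded in codimension $c$.*

1. $\delta(\mathbf P(E))=c\,\delta(Y)$.
2. $\delta(\mathrm{Bl}_XY)=\delta(Y)+(c-1)\delta(X)$.
3. *Suppose $X$ is the zero scheme of a section of $E$, and let $H\subset\mathbf P(E)$ be the corresponding divisor. Then $\delta(H)=(c-1)\delta(Y)+\delta(X)$.*

*Proof.* The first two formulas are standard for $\operatorname{Art}$. For $\beta$, (1) follows from 2.1, the transitivity filtration of $\mathsf L\Lambda^i\Omega^1$, and $Rq_*\Omega^j_{\mathbf P(E)/Y}=\mathcal O[-j]$ for $j<c$. Formula (2) follows from (1) and from 2.2 applied to the deformation to the normal cone.

For (3) we may suppose $c\ge2$. The subscheme $\mathbf P(E|_X)$ has codimension $c-1$ in $H$, and its blow-up is a $\mathbf P^{c-2}$-bundle over $\mathrm{Bl}_XY$. Therefore
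$$\delta(H)+(c-2)c\,\delta(X)=(c-1)\big(\delta(Y)+(c-1)\delta(X)\big).\qquad∎$$

We also need the compactification of [Or1] over our base.

**2.4. Lemma.** *Let $X$ be as in 0.4. There is a regular admissible $Y$, smooth outside one point, whose henselization at that point is $S$-isomorphic to $X_{(x)}$.*

*Proof.* Near $x$, write $X=V(f_1,\dots,f_c)\subset\mathbf A^{n+c}_S$. Let $\mathfrak m$ be the ideal of $x$ in $\mathbf P^{n+c}_S$. Take $a$ large, and then $d$ so large that $H^0(\mathfrak m^a(d))$ generates first-order jets away from $x$. Homogenize the $f_i$ in degree $d$ and add general elements of this module. Since $k$ is infinite, Bertini's theorem shows that the special fibre of the resulting $Y$ is smooth of dimension $n$ away from $x$.

The Jacobian ideal in $\mathcal O_{X,x}$ is $\mathfrak m$-primary, and is unchanged by the perturbation. Tougeron's lemma [Ar, 5.10–5.11] gives an $S$-morphism $X_{(x)}\to Y$ congruent to the inclusion modulo $\mathfrak m^2$. Both schemes are regular of dimension $n+1$ at $x$, so this identifies their henselizations. The remaining properties follow by properness. ∎

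## 3. A congruence on a surface

In §§3 and 4, $A$ is complete and $k$ is algebraically closed. Let $U=B-V(u)$, and let $\eta_0$ be the generic point of $V(u)$. For $\mathcal K\in D^b_c(U,\mathbf F_\ell)$ put
$$\chi^t(\mathcal K)=\chi\Big(\varinjlim_{p\nmid m}R\Gamma(U[u^{1/m}],\mathcal K)\Big).$$
For a prime divisor $D\ne V(u)$, let $\operatorname{drop}_D\mathcal K$ be the generic rank of $\mathcal K$ minus its rank at the generic point of $D$.

**3.1. Proposition.** *Suppose that $p$ is odd and that $\ell$ generates $(\mathbf Z/p^2)^\times$. Suppose that the cohomology sheaves of $\mathcal K$ are tamely ramified along every prime divisor, and unramified at $\eta_0$. Let $\mathcal K_0$ be the virtual fibre of their lisse extensions at $\eta_0$. Then*
$$\chi^t(\mathcal K)\equiv\operatorname{dimtot}\mathcal K_0-\sum_D(D\cdot u)\operatorname{drop}_D\mathcal K\pmod{p-1}.$$

Both sides are additive in $\mathcal K$, and we treat three cases. Write $m'$ for the prime-to-$p$ part of $m$, so that $m'\equiv m\pmod{p-1}$.

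**3.2. Punctual sheaves.** Let $\mathcal K$ be a Galois module $M$ placed at $D$, and let $P$ be the wild inertia group of the function field of $D$. Then $\chi^t=(D\cdot u)'\dim M^P$. A non-trivial irreducible $\mathbf F_\ell$-representation of a $p$-group is a vector space over $\mathbf F_\ell(\zeta_p)$, so its dimension is divisible by $p-1$. Hence $\chi^t\equiv(D\cdot u)\dim M$, as required.

**3.3. Covers.** Let $\mathcal K$ be the direct image of $\mathbf F_\ell$ from a connected normal finite cover $\operatorname{Spec}R_1$, tame in codimension one and étale at $\eta_0$.

Choose a resolution with non-empty exceptional divisor $E=\sum E_i$, on which $\operatorname{div}(u)=F+M$ has strict normal crossings. Here $M=\sum m_iE_i$, and $F$ is the normalization of $\operatorname{Spec}R_1/u$, with $r$ branches. Let $E_i^\circ$ be $E_i$ minus the crossings.

Tame nearby cycles form a tame local system of rank $m_i'$ on $E_i^\circ$. They have Euler characteristic zero at the crossings [SGA 7, I 3.3]. If $\omega$ is the canonical class, adjunction gives
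$$\chi^t\equiv\sum m_i\chi(E_i^\circ)=-M\cdot(\omega+E+F)=r-M\cdot(\omega+F).$$

Let $\nu$ be the colength of $R_1/u$ in $\mathcal O_F$. The group $H^1(\mathcal O)$ of the resolution has finite length, so the cone of $R_1/u\to R\Gamma(\mathcal O_{F+M})$ has Euler characteristic zero. Using $M^2=-M\cdot F$, we get
$$\nu=-\chi(\mathcal O_M(-F))=\tfrac12M\cdot(\omega+F).$$
Thus $\chi^t\equiv r-2\nu$.

On the other side, let $d$ be the valuation of the discriminant of $\mathcal O_F/A$. Then $\operatorname{dimtot}\mathcal K_0=r+d$. By tameness, $\sum\operatorname{drop}_D\mathcal K\cdot D$ is the discriminant of the free $R$-algebra $R_1$. Its intersection with $V(u)$ is $d+2\nu$. So the right side of 3.1 is also $r-2\nu$.

**3.4. The general case.** It remains to treat $j_!V$. Here $V$ is a representation of the group $G$ of a Galois cover as in 3.3, and $j$ is the inclusion of an open set over which the cover is étale.

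We first show that both sides of 3.1 are linear functions of the restriction of the Brauer character of $V$ to $p$-elements. This is clear for the right side.

For the left side, consider the tame cohomology of the cover with coefficients $j_!\mathbf Z_\ell$. It is a perfect complex of $\mathbf Z_\ell[G]$-modules. Its character $\theta$ vanishes on elements of order divisible by $\ell$, and $\chi^t(j_!V)$ is the pairing of $\theta$ with the Brauer character.

Compute $\theta$ on an equivariant resolution on which the whole boundary has strict normal crossings and no element exchanges two branches at a crossing. Crossings contribute trace zero. The rest contributes the trace on the compactly supported cohomology of a curve, étale over $E$ and independent of $\ell$. So $\theta$ is independent of $\ell\ne p$, and therefore vanishes off the $p$-elements.

By our choice of $\ell$, the Brauer character takes integer values on $p$-elements. Fix a prime $q\mid p-1$. For each cyclic $p$-subgroup $\langle g\rangle$, put $H_g=\langle g\rangle Q$, where $Q$ is a Sylow $q$-subgroup of its normalizer. The character of $G/H_g$ vanishes on $p$-elements not conjugate into $\langle g\rangle$. Its value at $g$ is $[N_G(\langle g\rangle):H_g]$, which is prime to $q$.

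By triangularity, our Brauer character agrees on $p$-elements with a $\mathbf Z_{(q)}$-combination of permutation characters. These are covered by 3.2 and 3.3. The congruence therefore holds in $\mathbf Z_{(q)}$ for each $q\mid p-1$, which proves 3.1. ∎

## 4. An inequality on a surface

**4.1.** Let $C$ be a completed algebraic closure of $k((u))$. Put $\mathbf A=\mathcal O_C[[\pi]]$ in equal characteristic, and $\mathbf A=W(\mathcal O_C)\otimes_{W(k)}A$ otherwise. We embed $R$ in $\mathbf A$ by $u\mapsto[u]$.

The *degree* of $\sum[c_i]\pi^i$ is the least $i$ for which $c_i$ is a unit. It is additive, and for $h\in R$ it is the valuation of $h\bmod u$.

An element of finite degree $d$ is a unit times a product of $d$ elements $\xi=\pi-[a]$, with $a\in\mathfrak m_C$. This is Weierstrass preparation in equal characteristic, and [FF, 2.4.1] when $A=W(k)$. In general, taking the norm to $W(\mathcal O_C)$ shows that an element of positive degree has a zero. The ideal of that zero is generated by some $\xi$, and one divides.

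We call the ideals $(\xi)$ *classical points*. The completed local ring $\mathcal O_\xi$ is a discrete valuation ring with algebraically closed residue field. That field has characteristic zero if $\operatorname{char}K=0$ and $a\ne0$.

For a sheaf $\mathcal F$ on $U$, let $a_\xi(\mathcal F)$ be the total dimension of its generic fibre over $\mathcal O_\xi$, minus the dimension of its closed fibre $\mathcal F_\xi$.

**4.2. Proposition.** *Let $\mathcal F$ be a constructible $\mathbf F_\ell$-sheaf on $U$ with no punctual subsheaf and with $H^0(U,\mathcal F)=0$. Suppose it is tame along $\pi=0$ and unramified at $\eta_0$, with fibre $V_0$ there. Then*
$$\operatorname{dimtot}V_0\le\sum_\xi a_\xi(\mathcal F).$$

The proof occupies 4.3–4.6.

**4.3. The curve.** Choose $h\in R$, divisible by $\pi$ and prime to $u$, such that $\mathcal F$ is lisse off $V(h)$. There it is a representation $V$ of its monodromy group $G$.

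Let $Y$ be the locus $\pi[u]\ne0$ in $\operatorname{Spa}\mathbf A$. Let $\mathbb D$ be the punctured open unit disc over $C$, with coordinate $\varpi$. In equal characteristic $Y=\mathbb D$, and we put $\Gamma=1$.

In mixed characteristic, let $K_\infty=\bigcup K_j$ be the cyclotomic $\mathbf Z_p$-extension, with group $\Gamma$, and put $\Gamma_j=\operatorname{Gal}(K_\infty/K_j)$. Write $k((\varpi))$ for its field of norms [Wi]. There are uniformizers $\pi_j$ of $K_j$ and $0<\epsilon\le1$ such that, for large $j$,
$$\pi_j\equiv(\varpi^{1/p^j})^\sharp\pmod{\pi^\epsilon}.\tag{4.3.1}$$
The space $Y\hat\otimes_K\widehat K_\infty$ is perfectoid, and its tilt is the perfection of $\mathbb D$ [SW, §11.2]. Thus $|Y|=|\mathbb D|/\Gamma$, and finite étale covers pull back to $\Gamma$-equivariant covers. An element $\gamma\ne1$ fixes no point of $\mathbb D(C)$, because $\gamma\varpi-\varpi$ is a non-zero element of $k[[\varpi]]$.

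The local rings of $\{[u]\neq0\}$ at classical points are strictly henselian. Our $G$-cover therefore has the following local forms.

- **(a)** Near the end $|\varpi|\to1$, it is induced from a finite Galois extension $L/K$, since it is étale at $\eta_0$.
- **(b)** Near $\xi=\pi$, it is induced from a root of $\pi$ of order prime to $p$. In mixed characteristic, near any other $\xi\mid h$, it is induced from a root of $\xi$, by Abhyankar's lemma.

Let $W\subset\mathbb D$ be a large closed annulus with small open discs of equal radius removed around the zeros of $h$. It is a $\Gamma$-stable affinoid. Let $N+1$ be the number of classical points dividing $h$. They correspond to the $\Gamma$-orbits of holes of $W$, the central hole included. Let $\widetilde W\to W$ be the $G$-cover.

For $W$ large enough, $\widetilde W/\Gamma$ is connected. To see this, note that $Y$ is a profinite étale cover of the punctured $u$-disc over $K$. It is obtained by extracting $p$-power roots of $u$ and passing from $k((u))^{\rm perf}$ to $C$. By normality [dJ, 7.3.5], the $G$-cover is connected over a large affinoid of the $u$-disc avoiding $uh=0$.

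This connected cover contains a circle $\{|u|=\rho\}\otimes L$. The pullback of that circle to $Y$ is connected, being the image of a circle in the disc $\mathbb D$ attached to $L$. Finally, a profinite étale cover of a connected affinoid is connected as soon as it is connected over a non-empty subspace. The claim follows.

A *boundary point* $y$ of a smooth affinoid curve is the rank-two valuation $v=(-\log|\cdot|,\operatorname{ord})$ attached to a point at infinity of its reduction. If an automorphism $\sigma$ fixes $y$, put
$$i_y(\sigma)=\operatorname{ord}(\sigma w/w-1)/\operatorname{ord}(w),$$
where $w$ has least positive order. The following is a case of Huber's trace formula [Hu, §6].

**4.4. Lemma.** *Let $\sigma$ be an automorphism, without fixed $C$-points, of a smooth affinoid curve over $C$. Its alternating trace on $\ell$-adic cohomology is $\sum i_y(\sigma)$, summed over the fixed boundary points.*

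*Proof.* Use a $\sigma$-stable semistable model. For the smooth completion $E$ of a component preserved by $\sigma$,
$$\sum_{\sigma y=y}(1+i_y(\sigma))=\operatorname{Tr}(\sigma,R\Gamma(E)).$$
If $\sigma$ acts non-trivially on $E$, this is the Lefschetz formula. Otherwise a scalar multiple of $\sigma-1$ reduces to a non-zero rational vector field, whose order at $y$ is $1+i_y(\sigma)$.

A preserved residue disc contains $1+i_y(\sigma)$ fixed points. A preserved annulus with ends $y,y'$ contains $i_y(\sigma)+i_{y'}(\sigma)$. Its ends cannot be exchanged, since that would produce a fixed point. All these numbers are zero, and annuli contribute trace zero. Summing over the components leaves the stated terms. ∎

In mixed characteristic we must average these terms over $\Gamma$. Let $y$ be a boundary point of $W$, with stabilizer $\Gamma_m$. Let $\tilde y$ lie above it, with stabilizer $\mathcal G\subset G\times\Gamma$. Normalize $\operatorname{ord}$ to have value group $\mathbf Z$ at $y$.

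Untilting gives rank-two points of $Y$ and of its cover, with $v(f^\sharp)=v(f)$. Let $\kappa\subset\tilde\kappa$ be their residue fields, completed and then henselized. Then $\operatorname{Gal}(\tilde\kappa K_\infty/\kappa)=\mathcal G$, and $G_y=\operatorname{Gal}(\tilde\kappa/\kappa)$ is the image of $\mathcal G$ in $G$.

**4.5. Lemma.**

1. *We have $\operatorname{ord}\kappa^\times=p^{-m}\mathbf Z$. The least positive order is attained by $\xi$ at a hole belonging to $\xi$, and by $\pi^{-1}$ at the outer boundary.*
2. *Let $z\in\tilde\kappa$ have least positive order, and let $1\ne g\in G_y$. For the Haar measure of mass one,*
$$\sum_{y'\in\Gamma\tilde y}\int_{\{\gamma\,:\,g\gamma\in\mathcal G\}}i_{y'}(g\gamma)\,d\gamma=\frac{\operatorname{ord}(gz/z-1)}{\operatorname{ord}z}.$$

*Proof.* (1) Let $\xi$ be any classical point, and $b$ a zero of $\xi$ in the disc, with $b=0$ for $\xi=\pi$. At level $j$, $b$ is a zero of some $\xi_j=\pi_j-[a_j]$. The norm of $\xi_j$ has degree one, so it equals $\xi$ up to a unit.

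By (4.3.1), $\xi_j$ differs from $((\varpi-b)^{1/p^j})^\sharp$ by at most $\max(|\varpi|,|b|)^\epsilon$. On the other hand $|\varpi-b|^{1/p^j}\to1$ on the finite set $\Gamma y$. Thus, for large $j$,
$$v(\xi)=p^{-j}\sum_{\gamma\in\Gamma/\Gamma_j}v(\gamma\varpi-b).$$
So $\operatorname{ord}\xi\in\{0,\pm p^{-m}\}$, with the stated values in the stated cases.

An element of $\mathbf A$ that is non-zero at $y$ has the same valuation as a long truncation of its expansion. Such a truncation is some $[c]$ times an element of finite degree. Now 4.1 gives (1).

(2) Put $e=|\mathcal G\cap G|$. By the stability theorem of Grauert–Remmert, the residue field of $\tilde y$ contains an element $w$ with $|w|=1$ and $\operatorname{ord}w=1/e$. By density, we may take $w$ to be a simple root of some $P\in\mathcal O_C[\varpi][T]$.

Let $P_j$ be obtained from $P$ by replacing each $c\varpi^i$ with $[c^{1/p^j}]\pi_j^i$, and put $w_j=(w^{1/p^j})^\sharp$. For large $j$,
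$$|P_j(w_j)|\le|\pi|^\epsilon,\qquad |P_j'(w_j)|=|P'(w)|^{1/p^j}\longrightarrow1.$$
Hensel's lemma gives a root $t_j\in\tilde\kappa K_\infty$ with $|t_j-w_j|\le|\pi|^{\epsilon/2}$. It is the only root at distance less than $|P'(w)|^{1/p^j}$ from $w_j$.

For large $j$, the group $\Gamma_j$ fixes $\tilde y$ and $P_j$, and moves $w$ by less than $|P'(w)|$. It therefore fixes $t_j$. Hence $t_j\in\tilde\kappa K_j$, and $\operatorname{ord}t_j=1/(ep^j)$.

Now $[\tilde\kappa K_j:\kappa]=ep^{j-m}$. By (1), this extension is totally ramified for $\operatorname{ord}$, and $t_j$ generates its valuation ring over that of $\kappa$. Scale $z$ by some $[c]$ so that $|z|=1$. Then $z$ likewise generates the valuation ring of $\tilde\kappa$, and $\operatorname{ord}z=1/(p^m|G_y|)$.

Tate's quotient formula [Se, IV, Prop. 3], whose proof uses only this monogenicity, gives
$$v(gz-z)=\sum_{\sigma\in\mathcal G/\Gamma_j,\ \sigma\mapsto g}v(\sigma t_j-t_j).$$
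An element of $\mathcal G$ fixing $w$ acts trivially on the residue field of $\tilde y$, and so is trivial. Thus $v(\sigma w-w)$ is finite and locally constant on the compact set $\{\sigma\mapsto g\}$. On that set, for large $j$,
$$v(\sigma t_j-t_j)=p^{-j}v(\sigma w-w).$$
Subtract $v(z)=\sum_\sigma v(t_j)$. Each integral in (2) is then seen to equal $e\operatorname{ord}(gz/z-1)$. The orbit $\Gamma\tilde y$ has $p^m|G_y|/e$ elements, which gives the formula. ∎

**4.6. End of the proof.** The complex $R\Gamma(\widetilde W,\mathbf Z_\ell)$ is perfect over $\mathbf Z_\ell[G]$. Its automorphism group is virtually pro-$\ell$, so $\Gamma$ acts through a finite $p$-group. The $\Gamma$-invariant summand is perfect, with character
$$\theta(g)=\int_\Gamma\operatorname{Tr}(g\gamma)\,d\gamma.$$
The mean of $\theta$ is $\chi(R\Gamma(W)^\Gamma)=-N$.

For $g\ne1$, Lemmas 4.4 and 4.5 express $\theta(g)$ as a sum of terms $\operatorname{ord}(gz/z-1)/\operatorname{ord}z$. We evaluate them.

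- At the outer boundary take $z=\pi_L^{-1}$. The term is $-v_L(g\pi_L/\pi_L-1)$, the value of the Swan character of $L/K$.
- In case (b), $z$ is a root of $\xi$, and $gz/z-1=\zeta-1$ for a root of unity $\zeta$. At the central hole this is a unit. At the other holes it is algebraic over $K$, and $\operatorname{ord}\pi=0$. The term is zero in both cases.
- At the remaining holes in equal characteristic, the term is minus the usual Swan character over $\mathcal O_\xi$.

These values and the mean determine $\theta$. Pairing with the Brauer character of $V$ gives
$$\chi(R\Gamma(W,V)^\Gamma)=-N\dim V-\sum_{\xi\mid h}\operatorname{Swan}_\xi V+\operatorname{Swan}V_0.\tag{4.6.1}$$

Let $Q$ be the $\Gamma$-invariant part of the fibre of
$$R\Gamma(W,V)\to\bigoplus_{y\text{ inner}}R\Gamma(y,V),$$
where the sum is over the boundary points of the holes. Their Galois groups are extensions of $\mathbf Z_\ell(1)$ by groups of order prime to $\ell$. So the target, even after taking invariants, has Euler characteristic zero, and $\chi(Q)$ is given by (4.6.1).

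Clearly $H^0(Q)=0$. We have $H^2(W,V)=0$ and an exact sequence
$$H^1(W,V)\to\bigoplus_{\text{all }y}H^1(y,V)\to H^2_c(W,V).$$
By duality, the outer summand alone surjects onto the last term. Hence $H^2(Q)=0$.

By the connectedness proved in 4.3, $H^1(Q)$ contains $(\bigoplus_{\xi\mid h}V^{G_\xi})/V^G$, where $G_\xi$ is the group $G_y$ of a hole belonging to $\xi$. The subspace $\bigoplus\mathcal F_\xi$ meets $V^G$ in $H^0(U,\mathcal F)=0$. Therefore
$$\sum_{\xi\mid h}\dim\mathcal F_\xi\le-\chi(Q).$$
There are $N+1$ terms in this sum, so this is the inequality of 4.2. ∎

## 5. Proof of Theorems 0.4 and 0.5

**5.1. The congruence.** Let $X$ be projective. We may suppose $p$ odd. By 1.1 and [KS, 6.3.1], $\operatorname{Art}(X)$ is independent of $\ell$, so we take $\ell$ as in 3.1. We prove $\delta(X)\equiv0$ by induction on $\dim Z$, for all $S$ at once. The case $Z=\emptyset$ is clear.

Embed $X$ in a projective space $P$ over $S$, with codimension $c\ge2$, ideal $\mathcal I$ and conormal bundle $\mathcal N$. Put $\mathcal E=(\mathcal N\oplus\mathcal O_X)(d)$. Let $\mathcal P$ be the blow-up of $P\times\mathbf A^1$ along $X\times0$. Its fibre at $u=0$ is $\mathbf P(\mathcal E)\cup\mathrm{Bl}_XP$.

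For large $d$, the system
$$\Sigma=H^0(\mathcal I(d))\oplus uH^0(\mathcal O(d))$$
has no base points on $\mathcal P$. It is very ample on both components, and generates the first-order jets of $\mathcal E$.

Replace $S$ by the strict henselization of the affine space $\Sigma^c$ at the generic point of its special fibre. By 1.1 this preserves $\delta$. Let $\mathcal X\subset\mathcal P$ be cut out by the generic sections $f_i+ug_i$, $1\le i\le c$. Put
$$D_1=\mathcal X\cap\mathbf P(\mathcal E),\qquad D_2=\mathcal X\cap\mathrm{Bl}_XP.$$
The same sections define a section of $\mathcal E\boxtimes\mathcal O(1)$ on $X\times\mathbf P^{c-1}$. Let $X^-$ be its zero scheme.

The universal zero scheme of a generating system is a vector bundle over the ambient scheme. So $\mathcal X$ is regular and flat over $\mathbf A^1$, and $D_1,D_2,D_{12},X^-$ are regular and flat over $S$, of the expected dimensions. By Bertini, these four schemes are smooth away from the inverse image of $Z$.

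That inverse image has dimension at most $\dim Z+(c-1)-c$ in $D_2$ and in $D_{12}$. It has dimension at most $\dim Z-2$ in $X^-$. By induction,
$$\delta(D_2)\equiv\delta(D_{12})\equiv\delta(X^-)\equiv0.$$

The schemes $D_1$ and $X^-$ give rise, as in 2.3(3), to the same divisor in $\mathbf P(\mathcal E)\times\mathbf P^{c-1}$. Hence
$$(c^2-1)\delta(X)+\delta(D_1)=c^2\delta(X)+\delta(X^-),$$
and $\delta(X)\equiv\delta(D_1)$. It remains to prove
$$\delta(D_1)+\delta(D_2)-2\delta(D_{12})\equiv0.\tag{5.1.1}$$

The fibre of $\mathcal X$ over the generic point of $\pi=0$ is smooth. Tuples of forms having a singularity other than an ordinary double point have codimension at least two. So the generic line $f+ug$, $u\ne0$, avoids them over $\bar K$.

Extend scalars to $S'$, and let $\mathcal K$ be the direct image of $\mathbf F_\ell$ on $U$. Since $p$ is odd, $\mathcal K$ is tame along all divisors. Its monodromy at $\eta_0$ is unipotent, and becomes trivial after extracting a root of $u$ of order prime to $p$. That operation changes neither $\chi^t$ nor the sum in 3.1. We may therefore apply 3.1.

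Before the extension to $S'$, $D_1+D_2$ is a reduced normal crossings divisor in a regular scheme. By absolute purity, the tame nearby cycles along $u=0$ are $\mathbf F_\ell$ in degree $0$ and $\mathbf F_\ell(-1)$ on $D_{12}$ in degree $1$. By 1.4 this remains true over $S'$.

Evaluating on the special fibre gives $\chi^t(\mathcal K)$, and evaluating on the generic fibre gives $\mathcal K_0$. Thus 3.1 reads
$$\operatorname{Art}(D_1)+\operatorname{Art}(D_2)-2\operatorname{Art}(D_{12})\equiv(-1)^n\sum_D(D\cdot u)\,\nu_D,$$
where $\nu_D$ is the number of double points in the geometric fibre over $D$.

Before the extension, each double point has Milnor number $1$, by regularity. Extension of the constant field multiplies this number by a power of $p$. So 2.1 and 2.2 give the same congruence for $\beta$. This proves (5.1.1), and with it the congruence of 0.5. By 2.4, the congruence of 0.4 follows.

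**5.2. The inequality.** By 1.3, it remains to treat in 0.4 the case where $X$ is not a hypersurface at $x$. Then $\dim N_x\ge2$, so $X'$ is not regular, by 1.2. We work over $S'$, drop the primes, and prove
$$(-1)^n\operatorname{dimtot}\Phi_x<\mu.$$

*A deformation.* Write $X=V(f_1,\dots,f_c)\subset\mathbf A^{n+c}_S$ near $x$, with $x$ defined by $\mathfrak m=(\pi,t_1,\dots,t_{n+c})$. As $X$ is not regular, we may suppose $f_1\in\mathfrak m^2$.

Consider the free $A$-module of tuples $g$ of polynomials of degree at most $d$, for $d$ large, with $g_1\in\mathfrak m^2$ and all $g_i\in\mathfrak m$. It generates second-order jets on the generic fibre, and on the special fibre away from $x$. Choose $g$ general both over $K$ and modulo $\pi$. Counting jets, the family $f+ug=0$ has the following properties.

- **(i)** Over $\pi u\ne0$, its fibres have only ordinary quadratic singularities.
- **(ii)** Over the generic point of $\pi=0$, the only singularity is $t=0$, and it is ordinary quadratic. The total space is not regular there, and its projectivized tangent cone is a smooth quadric.

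Let $\varphi:\mathcal X\to B$ be the strict localization of the family at $x$. Let $\mathcal K$ be the cone of $\mathbf F_\ell\to R\varphi_*\mathbf F_\ell$.

The non-smooth locus is finite over $B$, so Deligne's theorem on nearby cycles over a general base applies [Or2, 6.1; Sa2, 2.8]. It says that $\mathcal K$ is constructible and commutes with base change. Moreover, its vanishing cycles along any trait are the sum of those at the singular points of the closed fibre. In particular, its stalk at the closed point $0$ is zero, and its stalk at $\eta_0$ is $\Phi_x$.

*The hypotheses of 4.2.* Let $T$ be either $B$ or a strictly local trait mapping locally to $B$, and put $b=\dim T$. We claim that
$$R\Gamma_{\{0\}}(T,\mathcal K)\in D^{\ge n+b}.$$
Let $i$ be the inclusion of the closed fibre in $\mathcal X_T$. The complex in question is the cone of the Gysin map $\mathbf F_\ell(-b)[-2b]\to Ri^!\mathbf F_\ell$, and this cone is supported at $x$. The local cohomology of a strictly local complete intersection vanishes below its dimension [ČS, 3.1.3]. Applying $R\Gamma_{\{x\}}$ proves the claim.

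First take for $T$ traits on which the cohomology of $\mathcal K$ is generically constant. The claim gives $\mathcal K\in D^{\ge n}$. Also $\mathcal K\in D^{\le n}$, by [SGA 7, I 4.2]. So $\mathcal K=\mathcal F[-n]$ for a sheaf $\mathcal F$.

Taking $T=B$ shows that $\mathcal F$ has no non-zero sections on $B-\{0\}$. It is lisse at $\eta_0$, so it has none on $U$. The singularities over $U$ have vanishing cycles only in degree $n$, so $\mathcal F|_U$ has no punctual subsheaf.

To check tameness, recall the two local forms of an ordinary quadratic singularity over a strictly local trait [SGA 7, XV]. In both, $Q$ is non-degenerate.

- If $n$ is odd or the residue characteristic is not $2$, the equation is $Q(t)=a$. The Milnor number is $v(a)$, and the vanishing cycles are tame of rank one.
- Otherwise the equation is $Q(t')+t_0^2+at_0+a'=0$. The Milnor number is $v(a^2-4a')$, and the vanishing cycles are the quadratic character of $t_0^2+at_0+a'$.

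In the second case, (ii) forces $v(a)=1$ and $v(a')\ge2$ along $\pi=0$, so the polynomial splits. Thus $\mathcal F$ is tame along $\pi=0$ in all cases, and $a_\pi(\mathcal F)=1$.

*Conservation of the Milnor number.* The cokernel of the Jacobian matrix of $\mathcal X/B$ is finite over $R$. By the Buchsbaum–Rim resolution it is Cohen–Macaulay of dimension one. It is therefore presented over $R$ by a square matrix; let $h$ be the determinant.

By base change, $\deg h=\mu$, and $v_\xi(h)$ is the sum of the Milnor numbers over $\mathcal O_\xi$. The local forms above and the conductor–discriminant formula give $a_\xi(\mathcal F)\le v_\xi(h)$ for every $\xi$. At $\xi=\pi$ the total space is not regular, so $v_\pi(h)\ge2>a_\pi(\mathcal F)$. By 4.2 and 4.1,
$$(-1)^n\operatorname{dimtot}\Phi_x\le\sum_\xi a_\xi(\mathcal F)<\sum_\xi v_\xi(h)=\mu.$$
This proves Theorem 0.4. ∎

**5.3. Optimality of the modulus.** Let $\alpha\in A$ have residue class outside $k^p$. Let $X$ be the blow-up of $\mathbf P^1_S$ at the closed point $(\pi,t^p-\alpha)$. It is regular, and $\operatorname{Art}(X)=2-3=-1$.

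Deform the centre to $(\pi,t^p-ut-\alpha)$. The resulting family is smooth off $\pi=0$. Over the generic point of $\pi=0$ it has $p$ nodes, each of Milnor number $1$. Lemma 2.2, with $D_2=\emptyset$, gives $\beta(X)=-p$. This completes the proof of Theorem 0.5. ∎

**5.4. Other conductors.** Let $A=k[[\pi]]$ and $\alpha\in k-k^p$. Define $X$ by
$$y^p-\pi^{p-1}y=\alpha,\qquad z^p-\pi^{p-1}z=\pi.$$
This scheme is regular, generically Galois with group $(\mathbf Z/p)^2$, and has $\mu=2p^2(p-1)$.

Its $p+1$ quotients of degree $p$ are regular, each with $\mu=p(p-1)$. The vanishing cycles of $X$ are the direct sum of theirs. Since $2p^2\ne p(p+1)$, no additive invariant of Galois modules computes all these Milnor numbers.
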